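\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,latexsym}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\cS{\mathcal{S}}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1}~~{\it #2}\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}~~}
\newcommand{\done}{~$\Box$\par\medskip}

\begin{document}
\title{Generators and normal subgroups of the modular groups of the hyperbolic solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The baseleaf preserving modular group of the punctured solenoid is shown to be generated by the mapping class group of one pointed surface together with one explicit element for each finite simple group. The same is proved for Sullivan's compact solenoid. If only covers built from an admissible finite list of simple groups are allowed, then the resulting modular group is finitely generated but not finitely presented. In every case the mapping class like elements generate the commutator subgroup, this subgroup is simple, and the abelianization is free abelian on the non-abelian simple groups allowed.
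\end{abstract}

\maketitle

\section{Introduction}

The finite covers of a closed hyperbolic surface have as their inverse limit the compact solenoid of Sullivan \cite{Su}. Those of a punctured surface give the punctured solenoid of Penner and \v Sari\'c \cite{PS}. In either case, the orientation-preserving, baseleaf preserving modular group $Mod$ consists of the lifts of homeomorphisms from one finite cover to another \cite{Od}, \cite{PS}. An element is {\it mapping class like} if it is the lift of a homeomorphism from a cover to itself.

The main theorem of \cite{PS} says that in the punctured case $Mod$ is generated by $PSL_2(\Z)$ and the equivariant Whitehead homeomorphisms of all ideal triangulations of all finite covers. Bonnot, Penner and \v Sari\'c \cite{BPS} found a presentation, whose generators still range over all finite covers. It is asked in \cite[Section 10]{PS} whether $Mod$ is finitely generated and, following Odden, whether the mapping class like elements generate it. The same paper points out that no non-trivial generating set was known for the compact solenoid.

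Further progress has come from abstract commensurators. Bartholdi and Bogopolski \cite{BB} showed that the commensurators of non-abelian free groups and of surface groups are not finitely generated. Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel \cite{B+} showed for both that the automorphisms of finite-index subgroups generate a subgroup of infinite index, and for free groups that this subgroup is simple. Le Boudec \cite{LB} defined on any commensurator a homomorphism which counts composition factors, and he determined its kernel and image for free groups (see also the comparison with surface groups in \cite[Section 3]{LB}). Negative answers to the two questions above follow quickly from this homomorphism. However, the results on its kernel do not pass to $Mod$, since they use automorphisms of free groups which are not induced by homeomorphisms.

We show that a single surface and one further generator for each finite simple group suffice, for both solenoids. Fix a surface $X$ of genus at least five, which is closed or has at least five punctures. A set $\cS$ of isomorphism classes of finite simple groups is {\it admissible} if it contains $\Z/2$ and contains $\Z/p$ for each prime $p$ dividing the order of one of its members. Let $Mod_\cS$ be the subgroup of $Mod$ obtained by allowing only towers of regular covers of $X$ with deck groups in $\cS$. If $\cS$ consists of all finite simple groups, then $Mod_\cS=Mod$.

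For $S$ non-abelian, let $f_S$ be a lift of a homeomorphism from a cyclic cover of $X$ onto a regular cover with group $S$. For $S=\Z/p$, the element $f_S$ is the lift of a Dehn twist on a certain cover, composed in the punctured case with a map permuting the punctures. The precise choices are in Definitions 4.5 and 6.1.

\stmt{Theorem 6.3}{For each admissible $\cS$, the group $Mod_\cS$ is generated by the pointed mapping class group of $X$ and the elements $f_S$, $S\in\cS$. Its commutator subgroup $A_\cS$ is generated by the lifts of mapping classes of the allowed covers, and $Mod_\cS/A_\cS$ is free abelian on the $f_S$ with $S$ non-abelian.}

In particular, none of the generators indexed by a non-abelian group can be omitted. Although every $Mod_\cS$ involves covers of unbounded genus, we obtain:

\stmt{Corollary 6.4}{$Mod_\cS$ is finitely generated if and only if $\cS$ is finite.}

We also determine all normal subgroups.

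\stmt{Theorem 7.2}{Every non-trivial subgroup of $Mod$ normalized by $A_\cS$ contains $A_\cS$. Thus $A_\cS$ is simple, and every proper quotient of $Mod_\cS$ is abelian.}

For example, the lifts of homeomorphisms between iterated double covers form a finitely generated infinite simple group of quasisymmetric maps of the circle. The Weil-Petersson form shows that finite generation cannot be strengthened to finite presentation.

\stmt{Theorem 8.1}{For each admissible $\cS$, the group $H_2(Mod_\cS;\Z)$ is not finitely generated. Hence $Mod_\cS$ is not finitely presented.}

Section~2 sets up notation. Section~3 contains the main geometric step: the mapping class group of a suitable fibre product of two cyclic covers is generated by lifts from the two factors. Section~4 iterates this step, keeping track of ramification at the punctures. Section~5 shows that homeomorphisms between solvable covers are products of mapping class like elements. Sections 6, 7 and 8 prove the results above, and Section~9 contains remarks and questions. The classical theorems we use are stated in Appendix~A.

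\section{Preliminaries}

Write $X=\D/G$, where $\D$ is the unit disk and $G$ is a torsion-free lattice. For $K<G$ of finite index, put $X_K=\D/K$. This surface has genus at least five. All homeomorphisms preserve orientation.

As in \cite{Od} and \cite[Section 2]{BPS}, we regard $Mod$ as the group of homeomorphisms $f$ of $S^1$ such that $fKf^{-1}=K'$ for some finite-index subgroups $K,K'<G$. These are the boundary values of lifts of homeomorphisms $X_K\to X_{K'}$, so $[G:K]=[G:K']$. Let $N(K)$ be the normalizer of $K$ in $Mod$. It is the pointed mapping class group of $X_K$, which is finitely generated, and $N(K)/K$ is the mapping class group $MCG(X_K)$. Mapping classes may permute punctures, and those which do not are {\it pure}.

\head{Definition 2.1} Let $\cS$ be a set of finite simple groups. We call $K'$ an {\it $\cS$-subgroup} of $K$ if there is a chain $K'=K_n\lhd\cdots\lhd K_0=K$ with all successive quotients in $\cS$. We call $K'$ {\it unramified} in $K$ if it contains all parabolic elements of $K$. The set $Mod_\cS$ consists of the $f$ which conjugate one $\cS$-subgroup of $G$ onto another. The group $A_\cS$ is generated by the $N(K)$, where $K$ is an $\cS$-subgroup of $G$. We identify a set $\Pi$ of primes with $\{\Z/p:p\in\Pi\}$, and we call $\{2\}$-subgroups {\it dyadic}.

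\stmt{Lemma 2.2}{Let $K_1$ be an $\cS$-subgroup of $K$.

{\rm (a)} If $K_2$ is subnormal in $K$, then $K_1\cap K_2$ is an $\cS$-subgroup of $K_2$.

{\rm (b)} There is an $\cS$-subgroup $C$ of $K_1$ with $N(K)\subseteq N(C)$. It may be taken unramified in $K$ if $K_1$ is.}

\head{Proof} For (a), intersect the chain with $K_2$. Each new quotient is subnormal in the old simple one, hence is trivial or equal to it. For (b), intersect the finitely many $N(K)$-conjugates of $K_1$ and use (a).\done

It follows from (a) that $Mod_\cS$ is a group, and from (b) that $A_\cS$ is normal in it. Both are unchanged if $G$ is replaced by an $\cS$-subgroup. Our assumption on $X$ is therefore harmless for admissible $\cS$. For instance, the once-punctured torus has a dyadic cover of degree $16$ with genus five and eight punctures.

Suppose that $\cS$ contains all finite simple groups. Given $fKf^{-1}=K'$, shrink both groups so that $K$ is normal in $G$, and shrink them again so that $K'$ is normal in $G$. Both are then subnormal, so $Mod_\cS=Mod$. Applying (b) to the normal core of an arbitrary $K$ shows that $A_\cS$ is the group generated by all mapping class like elements.

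We next fix notation for cyclic covers. A {\it class mod $p$} on $K$, for $p$ prime, is a non-zero homomorphism $a:K\to\Z/p$. Its kernel is denoted $K_a$. The {\it value} of $a$ at a puncture of $X_K$ is its value on a positive loop about the puncture. The {\it branch set} consists of the punctures with non-zero value. Any assignment of values with sum zero comes from a class. We call $a$ {\it unramified} if its branch set is empty, and {\it partial} if $X$ is closed or some puncture has value zero.

The {\it density} of $K$ and the {\it weight} $m(a)=(m_j)_{0\ne j\in\Z/p}$ of $a$ are defined by
$$r(K)=\frac{\#\{\text{punctures of }X_K\}}{[G:K]},\qquad m_j=\frac{\#\{\text{punctures with value }j\}}{[G:K]},$$
and we put $|m|=\sum_j m_j$. Counting punctures gives the following facts.

\smallskip
\noindent (W1) Densities and non-zero weights are unchanged on passing to an unramified subgroup. Also, $r(K_a)=r(K)-(1-1/p)|m(a)|$.

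\smallskip
\noindent (W2) If $a$ and $b$ have disjoint non-empty branch sets, then $b|_{K_a}$ has the same weight as $b$. If moreover both are classes mod $p$, then $K_a\cap K_b$ is unramified of index $p$ in $K_{a+b}$.

\smallskip
When a finite set $\Pi$ of primes containing $2$ is fixed, a {\it weight mod $p$}, for $p\in\Pi$, means any vector $m$ as above with non-negative entries in $\Z[1/q:q\in\Pi]$. Given a $\Pi$-subgroup $K$ of $G$ and finitely many weights, we may replace $K$ by an unramified $\Pi$-subgroup so that all the numbers $m_j[G:K]$ are integers divisible by every prime in $\Pi$. Each of these weights with $|m|\le r(K)$ is then realized by a class, and we may choose freely the punctures at which it takes its values. We shall do this without further comment.

\section{Mapping class groups of cyclic covers}

Let $H<MCG(Y)$. A compact connected subsurface $W\subseteq Y$ of genus at least two is {\it full} for $H$ if $H$ contains every mapping class supported in $W$. Curves are simple and closed, and $T_c$ denotes the Dehn twist about $c$. The first lemma is of a familiar kind.

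\stmt{Lemma 3.1}{{\rm (a)} $W$ is full if $H$ contains the twists about a non-separating curve $c$ of $W$ and about all curves of $W$ meeting $c$ once.

{\rm (b)} If $A$ and $B$ are full, $W=A\cup B$ is a subsurface, and $A\cap B$ is a connected subsurface of positive genus, then $W$ is full.}

\head{Proof} (a) Let $e$ be another non-separating curve of $W$, disjoint from $c$. Choose $d$ meeting each of $c$ and $e$ once. Then $T_e(d)$ meets $c$ once, so $H$ contains $T_eT_dT_e^{-1}=T_d^{-1}T_eT_d$, and hence $T_e$. Now apply Theorem A.1, taking $c$ as one of the generating curves.

(b) Choose curves $c,d\subset A\cap B$ meeting once. For $Z=A,B,A\cap B$ or $W$, cut $Z$ along $c$ and collapse the left copy of $c$ to a point $u$, obtaining a connected surface $Z^*$. A mapping class of $(W^*,u)$ determines one of $W$ up to a power of $T_c\in H$. Pushing $u$ around a loop in $A^*$ or $B^*$ gives an element of $H$. By van Kampen's theorem, so does pushing $u$ around any loop in $W^*$.

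Let $d'\subset W$ meet $c$ once. We may assume that it agrees with $d$ near $c$. The curves $d,d'$ give arcs in $W^*$ from $u$ to the right copy of $c$. Pushing $u$ almost to the end of the first arc and then back along the second carries the first arc to the second. Thus an element of $H$ carries $d$ to $d'$. Hence $T_{d'}\in H$, and (a) applies.\done

Let $a$ be a class mod $p$ on $K$. Call a curve in $X_K$ {\it $a$-trivial} if it is a non-separating curve in a one-holed torus on which $a$ vanishes. Theorem A.2, applied to the complement of that torus, shows that the stabilizer of $a$ in $MCG(X_K)$ acts transitively on $a$-trivial curves.

\stmt{Lemma 3.2}{Suppose that $H<MCG(X_{K_a})$ contains all lifts of mapping classes fixing $a$, and the twist about one lift of one $a$-trivial curve. Then $H$ contains every pure mapping class.}

\head{Proof} By transitivity, $H$ contains the twist about each lift of each $a$-trivial curve. Theorem A.1 therefore gives:

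\smallskip
\noindent $(*)$ If $B\subset X_K$ is a compact connected subsurface of genus at least two on which $a$ vanishes, then each lift of $B$ is full.

\smallskip
Remove cusp neighborhoods from $X_K$. Write the result as a surface $X_0$ of the same genus with at most one boundary circle, to which disjoint bands are attached. By Theorem A.2, we may arrange that $a|_{X_0}$ is the intersection number mod $p$ with a non-separating curve $e$. We first show that the preimage $Y_0$ of $X_0$ is full.

Choose $e'$ disjoint from $e$ so that $e\cup e'$ cuts $X_0$ into two pieces $U,V$ of positive genus, each adjacent to both curves. Then $Y_0$ is a cyclic chain of lifts $U_1,V_1,\ldots,U_p,V_p$. Two consecutive pieces, joined along one curve, form a lift of $X_0$ cut along $e$ or $e'$, which is full by $(*)$. Repeated use of Lemma 3.1(b) shows that $Y_0$ cut along a single lift $\tilde e$ of $e$ is full.

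Extend $e$ to a chain $e,e^*,c_0,d$ in $X_0$, so that consecutive curves meet once and the others are disjoint. The curve $c=T_{e^*}^p(c_0)$ meets $d$ once and crosses $e$ exactly $p$ times, always in the same direction. Thus $c$ is $a$-trivial, and each lift of $c$ meets $\tilde e$ once. The mapping classes supported in $Y_0$ cut along $\tilde e$ include $T_{\tilde e}$, and they act transitively on the curves of $Y_0$ meeting $\tilde e$ once. By Lemma 3.1(a), $Y_0$ is full.

Now let $\beta$ be a band. Choose a genus two subsurface $R\subset X_0$ with one boundary circle, disjoint from $e\cup e^*$. Join the feet of $\beta$ by a simple arc in $X_0-R$ which misses $e$ and crosses $e^*$ once. After twisting this arc along $e^*$ a suitable number of times, we obtain a curve $\gamma$ running once over $\beta$ with $a(\gamma)=0$. Let $B$ be the union of $\beta$, $R$, and thin neighborhoods of $\gamma$ and of an arc in $X_0$ from $\gamma$ to $R$. Then $a$ vanishes on $B$, and $B\cap X_0$ is connected of genus two. Each lift of $B$ is full and contains exactly one lift of $\beta$. Lemma 3.1(b) thus allows us to attach the lifted bands to $Y_0$ one at a time.\done

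We shall also need to permute punctures. Let $\Omega$ be the set of punctures of $X_{K_a}$ lying over those where $a$ has value zero. The cover extends across these punctures, and isotopies which braid them can be lifted. Hence:

\smallskip
\noindent (P) Every permutation of $\Omega$ which commutes with the deck group, extended by the identity on the other punctures, is induced by a lift of a mapping class fixing $a$.

\smallskip
If $\Omega$ contains at least two fibres, then one of these permutations is odd: rotate one fibre if $p=2$, and interchange two fibres otherwise.

Call classes $a$ mod $p$ and $b$ mod $q$ on $K$ {\it compatible} if $K_a\ne K_b$ and, in the punctured case, the following two conditions hold: some puncture lies in neither branch set; and either $p=q$ or the branch sets are disjoint.

\stmt{Proposition 3.3}{If $a$ and $b$ are compatible, then $N(K_a\cap K_b)$ lies in the group generated by $N(K_a)$ and $N(K_b)$.}

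The proof uses a commutator to intersect two supports. This device is classical for groups of homeomorphisms, and Matui \cite{Ma} used it to prove finite generation in topological full groups.

\head{Proof} The surface $Y=X_{K_a\cap K_b}$ covers $X_K$ with group $\Z/p\times\Z/q$. Let $H<MCG(Y)$ be generated by all lifts from $X_{K_a}$ and $X_{K_b}$. It suffices to show that $H=MCG(Y)$.

By Theorem A.2, a class on a surface of genus $g$ vanishes on some subsurface of genus $g-1$ with one boundary circle. Applying this twice, we find $R\subset X_K$ of genus three with one boundary circle on which both $a$ and $b$ vanish. Fix a lift $\tilde R\subset Y$, and let $\phi,\psi\in MCG(R)$. Let $\phi$ act on the image of $\tilde R$ in $X_{K_a}$, let $\psi$ act on its image in $X_{K_b}$, and lift both maps to $Y$. The lifts are supported on $q$ and $p$ copies of $R$, respectively, and only $\tilde R$ is common to both. Their commutator is $[\phi,\psi]$ on $\tilde R$ and the identity elsewhere. Since $MCG(R)$ is perfect, $\tilde R$ is full. By Lemma 3.2 for the cover $Y\to X_{K_a}$, the group $H$ contains all pure classes.

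It remains to determine the group $\Sigma$ of permutations of the punctures induced by $H$. Let $\Omega_a$ and $\Omega_b$ be the sets of punctures of $Y$ unramified over $X_{K_a}$ and $X_{K_b}$. By compatibility, no puncture is fixed by all of $\Z/p\times\Z/q$, so every puncture lies in $\Omega_a\cup\Omega_b$.

Choose a puncture $x$ of $Y$ lying over neither branch set. By (P), $\Sigma$ contains a $q$-cycle on the $\Z/q$-orbit of $x$ and a $p$-cycle on its $\Z/p$-orbit. These orbits meet only in $x$. The commutator of the two cycles is therefore a $3$-cycle moving $x$ and one further point of each orbit. Conjugating by the permutations in (P), we see that any two points of $\Omega_a$ in different $\Z/q$-orbits are moved by a common $3$-cycle in $\Sigma$, and likewise for $\Omega_b$. The supports of the $3$-cycles in $\Sigma$ thus connect all the punctures, so $\Sigma$ contains the alternating group. By (P), it also contains an odd permutation.\done

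\stmt{Lemma 3.4}{Let $a$ be a class mod $p$ on $K$ which, in the punctured case, has value zero at two or more punctures. There is $f\in N(K_a)$ such that $N(K_a)$ lies in the group generated by $N(K)$ and $f$.}

\head{Proof} Choose $R\subset X_K$ of genus three with one boundary circle on which $a$ vanishes, a lift $\tilde R$, and a non-separating curve $c\subset\tilde R$. In the closed case, take for $f$ a lift of $T_c$ and apply Lemma 3.2.

In the punctured case, number the punctures of $X_{K_a}$ from $1$ to $n$ so that the deck group induces the cycle $\alpha=(1\,2\,\ldots\,p)$ on an unramified fibre. Let $\sigma$ be a homeomorphism supported off the preimage of $R$ which induces $(1\,2\,\ldots\,n)$. Take for $f$ a lift of $T_c\sigma$.

Let $H$ be generated by $T_c\sigma$ and the lifts from $X_K$. The commutator of $T_c\sigma$ with the lift of $\phi\in MCG(R)$ is $T_cT_{\phi(c)}^{-1}$. So $H$ contains $T_{c'}T_{c''}^{-1}$ for all non-separating $c',c''\subset\tilde R$. A lantern relation with seven non-separating curves writes a single twist as a product of three such elements. By Lemma 3.2, $H$ contains all pure classes.

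By (P), the induced permutation group contains $\alpha$, and hence all the cycles $(i\,\ldots\,i+p-1)$. Those which fix $n$ act transitively on the other punctures, so the group is doubly transitive. It contains the $3$-cycle $\alpha^{-1}\sigma\alpha\sigma^{-1}$ and an odd permutation, so it is the symmetric group.\done

\section{Generators for solvable covers}

Fix a finite set $\Pi$ of primes containing $2$ and a subgroup $L<Mod$. In this section, $K$ is a $\Pi$-subgroup of $G$ and all primes belong to $\Pi$.

\head{Definition 4.1} $K$ is {\it good} if $N(K')\subseteq L$ for every unramified $\Pi$-subgroup $K'$ of $K$, including $K$ itself.

\medskip
By Lemma 2.2, an unramified $\Pi$-subgroup of $K$ is good if and only if $K$ is good.

\stmt{Lemma 4.2}{{\rm (a)} Suppose that $N(K)\subseteq L$ and that for each $p\in\Pi$ there is an unramified class $u$ mod $p$ with $N(K_u)\subseteq L$. Then $K$ is good.

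{\rm (b)} If $K$ is good, $a$ is partial and $N(K_a)\subseteq L$, then $K_a$ is good.

{\rm (c)} If $a,b$ are compatible, $K_a$ is good and $N(K_b)\subseteq L$, then $K_a\cap K_b$ is good.}

\head{Proof} In (a), Theorem A.2 gives $N(K_u)\subseteq L$ for every unramified $u$. Given such a $u$ and $q\in\Pi$, choose an unramified $v$ mod $q$ with $K_v\ne K_u$. Proposition 3.3 gives $N(K_u\cap K_v)\subseteq L$. So $K_u$ inherits the hypothesis, and (a) follows by induction. The same argument with $a$ in place of $u$ shows that $K_a$ in (b) satisfies the hypothesis of (a). Part (c) follows from Proposition 3.3 and from (b) applied to $b|_{K_a}$.\done

The next two results concern only the punctured case. Let $K$ be good. A weight $m$ with $|m|<r(K)$ is {\it good for $K$} if $K'_a$ is good for some class $a$ of weight $m$ on an unramified $\Pi$-subgroup $K'$ of $K$. The same then holds for every such pair $(K',a)$. This is clear for $m=0$. Otherwise, restrict two such classes to the intersection of their domains and apply Theorem A.2.

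Call $K$ {\it $p$-rich} if it is good and every weight $m$ mod $p$ with $|m|<r(K)$ is good for $K$. This property is also the same for $K$ as for its unramified $\Pi$-subgroups.

\stmt{Lemma 4.3}{Let $K$ be good.

{\rm (a)} If all sufficiently small weights mod $p$ are good for $K$, then $K$ is $p$-rich.

{\rm (b)} Let $a$ be a partial class mod $p$ with $K_a$ good. If $K$ is $q$-rich, then so is $K_a$.

{\rm (c)} Let $a$ be a partial class mod $p$ with $K_a$ good. If all entries of $m(a)$ are positive, then $K_a$ is $p$-rich.}

\head{Proof} (a) Suppose that $0<|m|<r(K)$ and that $m/2$ is good. Realize $m/2$ by two classes $b,b'$ with disjoint branch sets. They are compatible, so $K_b\cap K_{b'}$ is good. By (W2), so is $K_{b+b'}$, and $b+b'$ has weight $m$. Now iterate.

For (b) and (c), we may assume that $a$ is ramified. Let $m'$ be a small non-zero weight, mod $q$ in (b) and mod $p$ in (c). After passing to an unramified $\Pi$-subgroup, choose disjoint sets $E_j$ of $m'_j[G:K]$ punctures outside the branch set of $a$, leaving at least one such puncture unused.

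In (b), let $b$ have value $j$ on $E_j$ and zero elsewhere. Then $K_b$ is good by hypothesis, and $b|_{K_a}$ has weight $m'$ by (W2).

In (c), let $b$ be the image of $a$ under a mapping class which interchanges each $E_j$ with a set of punctures where $a$ has value $j$, and fixes all other punctures. This is possible since $m'$ is small. Then $K_b$ is good because $N(K)\subseteq L$. A loop about a puncture of $X_{K_a}$ over the branch set of $a$ is a $p$-th power in $K$, so $b$ vanishes on it. Thus $b|_{K_a}$ again has weight $m'$.

In both cases $a$ and $b$ are compatible. By Lemma 4.2(c), $m'$ is good for $K_a$, and (a) applies.\done

\stmt{Proposition 4.4}{Let $K$ be good. Suppose that for each $p\in\Pi$ there is a weight $m^p$ mod $p$ with positive entries which is good for $K$, and that $\sum_p|m^p|<r(K)$. Then $A_\Pi\subseteq L$.}

\head{Proof} Realize these weights by classes $b_p$ with disjoint branch sets. Some puncture lies in none of them. For $I\subseteq\Pi$, put $K_I=K\cap\bigcap_{p\in I}K_{b_p}$. By Lemma 4.2(c) and induction on $|I|$, each $K_I$ is good. By Lemma 4.3(c), $K_{\{p\}}$ is $p$-rich. By Lemma 4.3(b), $K_\Pi$ is therefore {\it rich}, that is, $p$-rich for all $p\in\Pi$.

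We claim that if $K'$ is rich, then so is $K'_a$ for every class $a$. If $a$ is partial, this is Lemma 4.3(b). Otherwise, pass to an unramified double cover and write $a=b+b'$, where $b$ and $b'$ have disjoint branch sets and weight $m(a)/2$. Two applications of the partial case show that $K'_b\cap K'_{b'}$ is rich, and (W2) gives the claim.

Hence $N(C)\subseteq L$ for every $\Pi$-subgroup $C$ of $K_\Pi$. By Lemma 2.2, these groups generate $A_\Pi$.\done

\head{Definition 4.5} For each prime $p$, choose a dyadic subgroup $G^p$ of $G$ and a class $a_p$ mod $p$ on it as follows. In the closed case, $G^p=G$ and $a_p$ is arbitrary. In the punctured case, $G^2=G$, and $X_{G^p}$ has more than $2p$ punctures. The class $a_p$ takes every non-zero value and has value zero at more than half of the punctures. Let $f_p=f_{\Z/p}$ be the element constructed from $G^p$ and $a_p$ in Lemma 3.4.

\stmt{Theorem 4.6}{$A_\Pi$ is generated by $N(G)$ and the $f_p$, $p\in\Pi$.}

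\head{Proof} Let $L\subseteq A_\Pi$ be the group they generate. Let $p$ be the largest prime in $\Pi$, and write $K=G^p$ and $a=a_p$. If $p>2$, then $A_{\Pi-\{p\}}\subseteq L$ by induction. In all cases $N(K)\subseteq L$, so $N(K_a)\subseteq L$ by Lemma 3.4.

We first show that $K_a$ is good. For $q\in\Pi$, choose an unramified $v$ mod $q$ on $K$ with $K_v\ne K_a$. If $q\ne p$, then $N(K_v)\subseteq L$, and we apply Proposition 3.3 to $a$ and $v$. If $q=p$, then $K_{a+v}$ is $N(K)$-conjugate to $K_a$ by Theorem A.2, and we apply Proposition 3.3 to $a$ and $a+v$. Either way $N(K_a\cap K_v)\subseteq L$, so Lemma 4.2(a) applies to $K_a$. In the closed case all subgroups are unramified, and Lemma 2.2 finishes the proof.

In the punctured case, we verify the hypothesis of Proposition 4.4 for $K_a$. Some $N(K)$-translate $b$ of $a$ has branch set disjoint from that of $a$, and then $a,b$ are compatible. By Lemma 4.2(c) and (W2), the weight $m^p=m(a)$ is good for $K_a$. Moreover $|m^p|<r(K)/2<r(K_a)$.

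For $q\ne p$, choose a class $b$ mod $q$ on an unramified dyadic subgroup $K'$ of $K$, whose weight $m^q$ is as small as we please and has positive entries. Place its branch set so that $b$ is compatible with $a|_{K'}$. The group $K'_a$ is good, and $N(K'_b)\subseteq A_{\Pi-\{p\}}\subseteq L$. Hence $m^q$ is good for $K_a$, as required.\done

\section{Conjugacy of solvable covers}

\stmt{Theorem 5.1}{$Mod_\Pi=A_\Pi$ for every set $\Pi$ of primes containing $2$.}

\head{Proof} Both groups are unions over finite subsets of $\Pi$, so we may assume that $\Pi$ is finite. All subgroups below are $\Pi$-subgroups of $G$.

First, two unramified $\Pi$-subgroups of $K$ of the same index are $A_\Pi$-conjugate. Indeed, by Theorem A.2 the conjugacy class depends only on the sequence of primes in a defining chain. Two consecutive primes can be interchanged, since $K_u\cap K_v$ is reached through either $K_u$ or $K_v$.

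Write $K\approx K'$ if $K$ and $K'$ have unramified $\Pi$-subgroups which are $A_\Pi$-conjugate. Taking intersections shows that this is an equivalence relation, and we call its classes {\it types}. We claim that
\begin{equation}\label{crit}
fKf^{-1}=K'\ \text{ and }\ K\approx K'\quad\Longrightarrow\quad f\in A_\Pi .
\end{equation}
Let $K_1<K$ and $K_1'<K'$ be the conjugate unramified subgroups. Then $fK_1f^{-1}$ and $K_1'$ are unramified of the same index in $K'$. So $fK_1f^{-1}=nK_1n^{-1}$ for some $n\in A_\Pi$, and $n^{-1}f\in N(K_1)$. This proves (\ref{crit}).

In the closed case there is only one type, and we are done. In the punctured case, it suffices to show that a type $\kappa$ is determined by its density $r(\kappa)$.

For a weight $m$ with $|m|\le r(\kappa)$, let $\kappa\cdot m$ be the type of $K_a$, where $K\in\kappa$ and $a$ has weight $m$. This is well-defined by (W1) and Theorem A.2, and $\kappa\cdot0=\kappa$. A weight mod $2$ is a single number $t$, which we write as $[t]$.

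These operations can be cancelled. Suppose that $\kappa\cdot m=\kappa'\cdot m$ with $m\neq0$, so that $r(\kappa)=r(\kappa')$. Choose $K\in\kappa$ and $K'\in\kappa'$ of the same index in $G$, with $K$ carrying a class $a$ of weight $m$. The two surfaces have the same Euler characteristic and number of punctures, so $fKf^{-1}=K'$ for some $f$. Then $fK_af^{-1}\approx K_a$. By (\ref{crit}), $f\in A_\Pi$, and so $\kappa=\kappa'$.

For weights $m,m'$ mod $p$, we have the relations
\begin{align}
\kappa\cdot m\cdot m'&=\kappa\cdot(m+m') &&\text{if }|m|+|m'|\le r(\kappa),\label{add}\\
\kappa\cdot m\cdot[t]&=\kappa\cdot[t]\cdot m &&\text{if }|m|+t\le r(\kappa),\label{comm}\\
\kappa\cdot(2m)\cdot[\,2|m|/p\,]&=\kappa\cdot[\,2|m|\,]\cdot m &&\text{if $p$ is odd and }2|m|\le r(\kappa).\label{mix}
\end{align}
The first two follow from (W2). For the third, take $a$ of weight $2m$ and $b$ mod $2$ with the same branch set. Then $b|_{K_a}$ has weight $[\,2|m|/p\,]$, and $(a/2)|_{K_b}$ has weight $m$. Both sides are therefore the type of $K_a\cap K_b$.

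Let $p$ be odd, put $s=|m|$, and suppose that $3s\le r(\kappa)$. Relations (\ref{add})--(\ref{mix}) give
$$\kappa\cdot m\cdot[2s/p]\cdot m=\kappa\cdot(2m)\cdot[2s/p]=\kappa\cdot[2s]\cdot m=\kappa\cdot[2s-2s/p]\cdot[2s/p]\cdot m .$$
Cancelling, we find that $\kappa\cdot m=\kappa\cdot[2s-2s/p]$. By (\ref{add}), an arbitrary operation $m$ mod $p$ splits into $2^k$ operations $m/2^k$. The density stays at least $r(\kappa)/p$ throughout, so for large $k$ the last formula applies to each of them.

Thus every type is reached from the type of $G$ by operations mod $2$ alone. A sequence of such operations is determined by the decreasing sequence of densities it produces. By (\ref{add}), we may insert any intermediate density in $\Z[1/q:q\in\Pi]$ without changing the result. Two sequences with the same final density have a common refinement, so they give the same type.\done

\section{Generators of the modular group}

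Let $\cS$ be admissible, and let $\Pi$ be the set of primes $p$ with $\Z/p\in\cS$. The following definition and lemma are the surface counterparts of two steps in Le Boudec's treatment of free groups \cite[Section 3]{LB}.

\head{Definition 6.1} Let $S$ be a non-abelian finite simple group. Since $S$ is generated by two elements \cite{AG}, there is an unramified normal subgroup $G_S$ of $G$ with quotient $S$. Let $C_S$ be an unramified normal subgroup with cyclic quotient of order $|S|$. The corresponding surfaces have the same genus and number of punctures. Choose $f_S\in Mod$ with $f_SC_Sf_S^{-1}=G_S$.

\stmt{Lemma 6.2}{Let $S\in\cS$ be non-abelian, let $U$ be a $\Pi$-subgroup of $G$, and let $U'\lhd U$ have quotient $S$. There are a $\Pi$-subgroup $U_1$ of $U$ and $n\in N(U_1)$ such that $n(G_S\cap U_1)n^{-1}=U'\cap U_1$.}

\head{Proof} An epimorphism onto $S$ remains onto on every $\Pi$-subgroup, since $S$ has no non-trivial cyclic quotient. We thus have two epimorphisms $U\to S$, with kernels $G_S\cap U$ and $U'$.

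Put $e=|S|$, and pass to the kernel of $U\to H_1(U;\Z/e)$. A loop about a puncture has order $e$ in this homology group, so each parabolic element of the kernel is an $e$-th power in $U$. Both epimorphisms now factor through the closed surface obtained by filling the punctures.

Next pass to an unramified cyclic cover of degree $e^k$, with group $U_1$. This multiplies the two fundamental classes in $H_2(S;\Z)$ by $e^k$, which kills them. For large $k$, Theorem A.3 gives a homeomorphism of the closed surface carrying one kernel to the other. After an isotopy it preserves the set of punctures, and we let $n$ be a lift.\done

\stmt{Theorem 6.3}{$Mod_\cS$ is generated by $N(G)$ and the $f_S$, $S\in\cS$. Its commutator subgroup is $A_\cS$, and $Mod_\cS/A_\cS$ is free abelian on the $f_S$ with $S$ non-abelian.}

\head{Proof} Let $L\subseteq Mod_\cS$ be the group generated by the listed elements. Theorems 4.6 and 5.1 give $Mod_\Pi=A_\Pi\subseteq L$.

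Call $l\in Mod$ a {\it chart} for an $\cS$-subgroup $K$ of $G$ if it conjugates a $\Pi$-subgroup of $G$ onto a $\Pi$-subgroup of $K$. By Lemma 2.2(a), any two charts $l,l'$ for $K$ satisfy $l^{-1}l'\in Mod_\Pi$. We claim that if a chain from $G$ down to $K$ has non-abelian quotients $S_1,\ldots,S_k$ in this order, then $K$ has a chart
\begin{equation}\label{chart}
n_1f_{S_1}\,n_2f_{S_2}\cdots n_kf_{S_k},\qquad n_i\in A_\Pi .
\end{equation}

The identity is a chart for $G$. Suppose that $lUl^{-1}$ is a $\Pi$-subgroup of $K$, where $U$ is a $\Pi$-subgroup of $G$, and let $K'\lhd K$ be the next term of the chain. If $K/K'$ is cyclic, then $l$ is also a chart for $K'$. If $K/K'=S$ is non-abelian, apply Lemma 6.2 to $U'=U\cap l^{-1}K'l$. The group $f_S^{-1}(G_S\cap U_1)f_S$ is a $\Pi$-subgroup of $C_S$, and hence of $G$. The element $lnf_S$ conjugates it onto $K'\cap lU_1l^{-1}$, which is a $\Pi$-subgroup of $K'$. This proves the claim.

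Now let $fKf^{-1}=K'$, where $K$ and $K'$ are $\cS$-subgroups with charts $l,l'\in L$. Then $fl$ is another chart for $K'$, so $f\in l'\,Mod_\Pi\, l^{-1}\subseteq L$. Thus $L=Mod_\cS$.

It follows that $Mod_\cS/A_\cS$ is generated by the $f_S$ with $S$ non-abelian. For $S\ne T$, apply (\ref{chart}) to the two chains leading to $G_S\cap G_T$. This shows that $f_S$ and $f_T$ commute modulo $A_\cS$.

To see that there are no other relations, we use the homomorphism of \cite{LB}. Let $\nu(K)$ be the formal sum of the non-abelian quotients in a chain from $G$ to $K$. By the Jordan-H\"older theorem, $\delta(f)=\nu(fKf^{-1})-\nu(K)$ does not depend on $K$, as long as $K$ and $fKf^{-1}$ are $\cS$-subgroups, and $\delta$ is a homomorphism. It vanishes on $A_\cS$, and $\delta(f_S)=S$. So the quotient is free abelian as stated.

Finally, $A_\cS$ is perfect by the simplicity proved in Theorem 7.2, whose proof does not use this section. It is therefore the commutator subgroup.\done

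\stmt{Corollary 6.4}{$Mod_\cS$ is finitely generated if and only if $\cS$ is finite.}

\head{Proof} If $\cS$ is finite, apply Theorem 6.3. Conversely, if $Mod_\cS$ is finitely generated, then it equals $Mod_{\cS'}$ for some finite admissible $\cS'\subseteq\cS$. The homomorphism $\delta$ shows that $\cS'$ contains every non-abelian member of $\cS$.

Suppose that $\Z/p\in\cS-\cS'$. We argue in the spirit of \cite{BB}. Choose a class $u$ mod $p$ on $G$ and non-separating simple loops $x,y\in G$ with $u(x)=1$ and $u(y)=0$. Both $x^p$ and $y$ are non-separating simple loops on $X_{G_u}$, so $fyf^{-1}=x^p$ for some $f\in N(G_u)$. By assumption, $fKf^{-1}=K'$ for some $\cS'$-subgroups $K,K'$. If $y^k$ generates $\langle y\rangle\cap K$, then it generates its own centralizer in $K$. Hence $x^{pk}$ generates $\langle x\rangle\cap K'$. Since $K'$ is subnormal, $pk$ divides $[G:K']$. But this index is prime to $p$, a contradiction.\done

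\section{Normal subgroups}

The outline of this section follows the proof for free groups in \cite{B+}. M.~Hall's theorem on free factors is replaced by a dyadic form of Scott's theorem \cite{Sc} on lifting curves to simple ones.

Call $x\in K$ {\it simple in $K$} if it is freely homotopic to a non-separating curve in $X_K$. The simple elements of $K$ are all conjugate under $N(K)$, and they generate $K$.

\stmt{Lemma 7.1}{If $x\in K$ is hyperbolic and not a proper power in $K$, then it is simple in some dyadic subgroup of $K$.}

\head{Proof} The elements $y\in K$ carrying the axis of $x$ to a geodesic which crosses it form finitely many double cosets $\langle x\rangle y_i\langle x\rangle$. No $y_i$ commutes with $x$. Free groups and orientable surface groups are residually finite $2$-groups, so $K$ has a quotient of $2$-power order in which all $[x,y_i]$ survive. The preimage of the cyclic subgroup generated by $x$ is a dyadic subgroup which contains $x$ and misses these double cosets. In the corresponding cover, the geodesic of $x$ is embedded.

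If this geodesic separates, then each side has positive genus or at least two punctures. Choose a class mod $2$ which is non-zero on both sides and vanishes on the geodesic. The lifts of the geodesic to this double cover are non-separating.\done

\stmt{Theorem 7.2}{Let $\cS$ be admissible. Every non-trivial subgroup $B<Mod$ normalized by $A_\cS$ contains $A_\cS$. In particular, $A_\cS$ is simple.}

\head{Proof} Take $1\ne f\in B$ and a finite-index $K<G$ with $fKf^{-1}\subseteq G$. The attracting fixed points of $K$ are dense in $S^1$, so $f$ does not centralize $K$. Taking a commutator shows that $B\cap G$ is a non-trivial normal subgroup of $G$. It therefore contains a hyperbolic element $x^k$, where $x$ is not a proper power.

By Lemma 7.1, $x$ is simple in a dyadic subgroup $K'$. Hence $B$ contains the $k$-th power of every simple element of $K'$. Choose simple $x_1,x_2\in K'$ which map to a basis under an epimorphism from $K'$ to a free group of rank two that kills all parabolics. Then $x_1^kx_2^k\in B$ is hyperbolic and not a proper power in $K'$. It is simple in a dyadic subgroup $K''$, and so $K''\subseteq B$.

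Now let $K$ be any $\cS$-subgroup of $G$. By Lemma 2.2, choose an $\cS$-subgroup $C$ of $K\cap K''$ normalized by $N(K)$. Let $K_0$ be the intersection of the unramified subgroups of index two in $C$, so that $N(K)\subseteq N(K_0)$. Choose $K_0<K_1<K_2\subseteq C$ with successive indices two.

For $i=0,1$, the group $H_i=(B\cap N(K_i))/K_i$ is normal in $MCG(X_{K_i})$. It contains the deck involution $\tau$ of $X_{K_i}\to X_{K_{i+1}}$. Choose $R\subset X_{K_i}$ of genus three with $R\cap\tau(R)=\emptyset$. For $\phi,\psi$ supported in $R$, the group $H_i$ contains
$$[\tau\phi\tau^{-1}\phi^{-1},\psi]=[\phi^{-1},\psi].$$
By Theorem A.1 and normality, $H_i$ contains all pure classes.

If there are punctures, push one of them around a loop in $X_{K_1}$ which does not lift to $X_{K_0}$. This is a pure class, and one of its lifts to $X_{K_0}$ induces a transposition of punctures. By normality, $H_0$ induces all permutations. In either case $H_0=MCG(X_{K_0})$, and so $N(K)\subseteq N(K_0)\subseteq B$.\done

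Together with Theorem 6.3, this shows that every proper quotient of $Mod_\cS$ is abelian.

\section{The Weil-Petersson class}

We use the normalized Weil-Petersson form of \cite{BNS} and \cite[Section 9]{PS}, but only on the Teichm\"uller spaces of finite covers.

\stmt{Theorem 8.1}{For each admissible $\cS$, the group $H_2(Mod_\cS;\Z)$ is not finitely generated. Hence $Mod_\cS$ is not finitely presented.}

\head{Proof} Let $T(K)$ be the Teichm\"uller space of $X_K$, and let $\omega_K$ be its Weil-Petersson form divided by $[G:K]$. The Petersson pairing is an integral over the surface, so for $K'<K$ the inclusion $T(K)\subseteq T(K')$ pulls $\omega_{K'}$ back to $\omega_K$. The group $Mod$ acts on the union of the $T(K)$. An element conjugating $K$ onto $K'$ carries $T(K)$ to $T(K')$ and $\omega_K$ to $\omega_{K'}$.

Let $C_*$ be the direct limit of the smooth singular chain complexes of the $T(K)$. These spaces are contractible, so $C_*$ is a resolution of $\Z$ by $Mod$-modules. Integration of the $\omega_K$ is an invariant $2$-cocycle on $C_*$. Pulling it back to a free resolution gives a class $w\in H^2(Mod;\mathbb R)$. On $N(K)$, this class is the Weil-Petersson class of $X_K$ divided by $[G:K]$.

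Let $R$ have genus five and one boundary circle. By Theorem A.4, there is $z\in H_2(MCG(R);\Z)$ with $\langle\lambda,z\rangle\neq0$. For dyadic $K$, embed $R$ in $X_K$ away from the basepoint. This gives a homomorphism $MCG(R)\to N(K)$, and we let $z_K$ be the image of $z$ in $H_2(Mod_\cS;\Z)$. The classes $\psi_i$ pull back to zero on $MCG(R)$, since its elements are the identity near the punctures. The pull-back of $\lambda$ does not depend on $K$. By Theorem A.4,
$$\langle w,z_K\rangle=\frac{c}{[G:K]}$$
for a constant $c\ne0$. Thus $w$ maps $H_2(Mod_\cS;\Z)$ onto a subgroup of $\mathbb R$ containing $c\,\Z[1/2]$, and no such subgroup is finitely generated.\done

\section{Concluding Remarks and Questions}

In the punctured case, let $\mathcal X$ be the triangulation complex of \cite{BPS}. It is shown there that $\pi_1(\mathcal X/Mod)=Mod/\mathcal N$, where $\mathcal N$ is generated by the elements fixing a point of $\mathcal X$. Each such element has a power in a conjugate of $PSL_2(\Z)$, so it is killed by $\delta$. By Theorems 6.3 and 7.2, $\mathcal N$ is the commutator subgroup of $Mod$, which is also the normal closure of $PSL_2(\Z)$. Hence $\pi_1(\mathcal X/Mod)$ is free abelian on the non-abelian finite simple groups.

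We have not found defining relations for our generators, and Theorem 8.1 shows that infinitely many are needed even for finite $\cS$. Do they fall into finitely many natural families? Is the simple group $A_\cS$ finitely generated for every finite admissible $\cS$? Theorem 4.6 proves this when all members of $\cS$ are cyclic.

\section*{Appendix A-Mapping class groups of finite type}

Mapping classes of surfaces with boundary fix the boundary pointwise. We refer to \cite{FM} for point-pushing, the lantern relation and the change of coordinates principle.

\stmt{Theorem A.1}{{\rm \cite[Chapters 4 and 5]{FM}} The pure mapping class group of a surface of genus at least two is generated by the twists about finitely many non-separating curves, any two of which meet at most once. It is perfect if the genus is at least three.}

\stmt{Theorem A.2}{{\rm (Nielsen; see \cite{Ed})} If two non-zero classes in $H^1(Y;\Z/p)$ have the same value at each puncture of $Y$, then a homeomorphism which is the identity near the punctures carries one to the other. Consequently, two classes whose values agree up to a permutation of the punctures lie in the same $MCG(Y)$-orbit.}

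\stmt{Theorem A.3}{{\rm (Dunfield and Thurston \cite[Section 6]{DT})} Let $S$ be a non-abelian finite simple group, and let $Y$ be a closed surface whose genus is sufficiently large in terms of $S$. If two epimorphisms $\pi_1(Y)\to S$ send the fundamental class to the same element of $H_2(S;\Z)$, then a mapping class carries the kernel of one to the kernel of the other.}

Let $\lambda\in H^2(MCG(Y);\mathbb R)$ be the Hodge class, which is pulled back from the stable symplectic group. Let $\psi_i$ be the Euler class of the cotangent line at the $i$-th puncture.

\stmt{Theorem A.4}{{\rm (Wolpert \cite{W1}, \cite{W2}; see also \cite{AC})} On the pure mapping class group of $Y$, the Weil-Petersson class is a non-zero multiple of $\kappa_1=12\lambda+\sum_i\psi_i$, by a constant independent of $Y$. {\rm (Harer \cite{Ha})} The class $\lambda$ is non-zero on the mapping class group of a surface of genus five with one boundary circle.}

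\end{document}
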